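\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}

\newcommand{\pow}{\mathscr{P}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cube}{\mathcal{Q}}
\newcommand{\clop}{\operatorname{Clop}}
\newcommand{\eg}{\ensuremath{(e\gamma)}}
\newcommand{\ceg}{\ensuremath{(e\gamma)_\omega}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\title[Hereditarily Baire function spaces]{Spaces $X$ with $C_p(X)$ hereditarily Baire or Menger at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marciszewski determined when $C_p(X)$ is hereditarily Baire for countable $X$ with one non-isolated point. We solve this problem for all spaces whose finite powers are Lindel\"of, and so for all countable spaces. The answer is a strong form of the $\gamma$-property. For an arbitrary Tychonoff space $X$, this property holds if and only if $C_p(X)\times K$ is hereditarily Baire for every compact $K$. We also characterize the spaces $X$ with $C_p(X)$ Menger at infinity, and we answer four questions of Bella and Hern\'andez-Guti\'errez.
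\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{hereditarily Baire} if each of its closed subspaces is a Baire space. It is \emph{Menger} if from each term of any sequence of open covers one can select finitely many sets so that the selected sets together form a cover. A Tychonoff space $Y$ is \emph{Menger at infinity} if $\beta Y\setminus Y$ is Menger.

Let $C_p(X)$ be the space of continuous real functions on a Tychonoff space $X$, with the pointwise topology. The two ends of the scale of completeness properties of $C_p(X)$ have long been understood. This space is \v Cech-complete exactly when $X$ is countable and discrete. By a theorem of van Douwen, Pytkeev and Tkachuk, it is Baire exactly when every disjoint sequence of finite subsets of $X$ has a strongly discrete subsequence (see \cite{arh,vm}). Our two properties lie in between: if $C_p(X)$ is Menger at infinity, then $X$ is countable and $C_p(X)$ is hereditarily Baire \cite[Proposition 6.2]{btz}. They have been characterized in the following case.

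\begin{thm}\label{known}
Let $X$ be a countable space with exactly one non-isolated point, and let $\filt$ be the filter of punctured neighborhoods of that point.
\begin{enumerate}[label=(\alph*)]
\item \cite{mar} $C_p(X)$ is hereditarily Baire if and only if $\filt$ is a non-meager $P$-filter.
\item \cite{bhg} $C_p(X)$ is Menger at infinity if and only if the family $\filt^+$ of $\filt$-positive sets is Menger.
\end{enumerate}
\end{thm}

Krupski \cite{kru} identified the filters in (b) as the strong $P$-filters. Marciszewski \cite[Proposition 3.3]{mar} also gave sufficient conditions for $C_p(X)$ to be hereditarily Baire when $X$ is countable. However, as recorded in \cite[Section 4]{kru}, no general characterization in terms of $X$ was known. The corresponding problem for the Menger property is \cite[Question 4.6]{bhg}.

An \emph{$\omega$-cover} of $X$ is a family of open sets such that every finite subset of $X$ lies in one of them. Call a sequence $(U_n)_{n\in\omega}$ an \emph{equi-$\gamma$-sequence} if every point of $X$ has a neighborhood that is contained in $U_n$ for all but finitely many $n$. Consider the following property.
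\begin{itemize}
\item[\eg] Every $\omega$-cover of $X$ contains an equi-$\gamma$-sequence.
\end{itemize}
If we only ask that the point itself belong to almost all $U_n$, we get the $\gamma$-property of Gerlits and Nagy \cite{gn}. Our main result is the following.

\begin{thm}\label{main}
For every Tychonoff space $X$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $X$ has property \eg,
\item $C_p(X)$ is hereditarily Baire and all finite powers of $X$ are Lindel\"of, and
\item $C_p(X)\times K$ is hereditarily Baire for every compact space $K$.
\end{enumerate}
In particular, if $X$ is countable, then $C_p(X)$ is hereditarily Baire if and only if every point-finite sequence of clopen subsets of $X$ has a locally finite subsequence.
\end{thm}

It follows that a hereditarily Baire $C_p(X)$ of countable tightness is Fr\'echet--Urysohn. We do not characterize the hereditary Baire property of $C_p(X)$ alone when some finite power of $X$ fails to be Lindel\"of. In Section \ref{forcing} we show that the Lindel\"of condition in (b) cannot be dropped in ZFC.

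Separable closed subspaces can be handled with no assumption on $X$. Let \ceg\ be the restriction of \eg\ to countable $\omega$-covers by cozero sets. Recall that a separable space is \emph{countable dense homogeneous} if any countable dense subset can be mapped onto any other by an autohomeomorphism.

\begin{thm}\label{separable}
A Tychonoff space $X$ has property \ceg\ if and only if every closed separable subspace of $C_p(X)$ is Baire.
\end{thm}

\begin{thm}\label{cdh}
If $X$ has property \ceg\ and $C_p(X)$ is separable, then $C_p(X)$ is countable dense homogeneous. In particular, every separable hereditarily Baire $C_p(X)$ is countable dense homogeneous.
\end{thm}

Theorem \ref{cdh} contains the result of Stepr\=ans and Zhou on $\R^\kappa$ with $\kappa<\mathfrak p$ (see \cite{sz,hg}), and the result of Hern\'andez-Guti\'errez \cite{hg} on the spaces given by non-meager $P$-filters.

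For the Menger property at infinity, the clopen sets of Theorem \ref{main} have to be replaced by compact families of clopen sets. Let $\clop(X)\subset\pow(X)$ be the family of clopen subsets of $X$.

\begin{thm}\label{menger}
For every Tychonoff space $X$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $C_p(X)$ is Menger at infinity,
\item $X$ is countable and $\pow(X)\setminus\clop(X)$ is Menger, and
\item $X$ is countable and, whenever $\mathcal K_n\subset\clop(X)$ are non-empty compact families such that $(\bigcup\mathcal K_n)_{n\in\omega}$ is point-finite, there is an infinite $N\subset\omega$ such that $(C_n)_{n\in N}$ is locally finite for every choice of $C_n\in\mathcal K_n$.
\end{enumerate}
\end{thm}

This answers Question 4.6 of \cite{bhg}. In Section \ref{examples} we also answer Questions 4.3, 4.4 and 4.5 of that paper, which concern Menger ultrafilters, crowded spaces and maximal spaces.

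\section{Preliminaries and notation}

\subsection{Function spaces} All spaces are Tychonoff, and $X$ is always non-empty. For a finite non-empty $F\subset X$, let $\|f\|_F=\max_{x\in F}|f(x)|$. Point-finiteness and local finiteness refer to indexed families. A space is \emph{crowded} if it has no isolated points. We identify $\pow(T)$ with the compact space $2^T$.

The following three statements are equivalent by \cite[II.1.1]{arh} and \cite{gn}: $C_p(X)$ has countable tightness; all finite powers of $X$ are Lindel\"of; every $\omega$-cover of $X$ contains a countable $\omega$-cover. An equi-$\gamma$-sequence is a countable $\omega$-cover, and every $\omega$-cover is refined by an $\omega$-cover consisting of cozero sets. This gives the next fact.

\begin{lemma}\label{split}
$X$ has \eg\ if and only if $X$ has \ceg\ and all finite powers of $X$ are Lindel\"of.
\end{lemma}

A \emph{$P$-space} is a space whose $G_\delta$-sets are open. Galvin proved that Lindel\"of $P$-spaces have the $\gamma$-property (see \cite{gn}). In a $P$-space the sets $\bigcap_{n\ge m}U_n$ are open whenever the $U_n$ are, so Lindel\"of $P$-spaces have \eg.

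\subsection{The Menger property} Compact spaces are Menger, and the space $[\omega]^\omega$ of infinite subsets of $\omega$ is not. The property is preserved by closed subspaces, countable unions, continuous images and perfect preimages. In particular, the preimage of a Menger set under a continuous map between compact spaces is Menger. If one compactification of a space has a Menger remainder, then all of them do. See \cite[Section 2]{bhg} for these facts. We also use the following well-known criterion.

\begin{lemma}\label{criterion}
Let $\mathcal A\subset\pow(\omega)$. Suppose that for every sequence of compact sets $K_n\subset\mathcal A$ there are clopen sets $U_n\supset K_n$ with $\bigcap_nU_n\subset\mathcal A$. Then $\pow(\omega)\setminus\mathcal A$ is Menger.
\end{lemma}
\begin{proof}
Given covers $\mathcal U_n$ of $\pow(\omega)\setminus\mathcal A$ by open subsets of $\pow(\omega)$, let $K_n=\pow(\omega)\setminus\bigcup\mathcal U_n$. Finitely many members of $\mathcal U_n$ cover the compact set $\pow(\omega)\setminus U_n$, and these compact sets cover $\pow(\omega)\setminus\mathcal A$.
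\end{proof}

\subsection{Filters} Filters and ideals on $\omega$ are proper. Filters contain all cofinite sets and ideals contain all finite sets. If $\mathcal I$ is the ideal dual to $\filt$, then $\filt^+=\pow(\omega)\setminus\mathcal I$. Every Menger ultrafilter is a $P$-point (see \cite{btz}).

\section{The characterization}

The first lemma is the only place where \ceg\ is applied directly. Its proof adapts a device from \cite{gn}.

\begin{lemma}\label{tree}
Let $X$ have \ceg. Suppose that functions $g_{s\cat i}\in C_p(X)$ are given for $s\in\omega^{<\omega}$ and $i\in\omega$, and that $0\in\overline{\{g_{s\cat i}:i\in\omega\}}$ for every $s$. Then there is $b\in\omega^\omega$ such that $\sum_{n\ge1}|g_{b\res n}|$ converges locally uniformly on $X$.
\end{lemma}
\begin{proof}
This is clear for finite $X$. Otherwise, fix pairwise disjoint non-empty zero-sets $Z_m\subset X$, $m\in\omega$, and an injective enumeration $\{s_m:m\in\omega\}$ of $\omega^{<\omega}$. For each $s$, the sets
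$$V(s,i)=\{x\in X:|g_{s\cat i}(x)|<2^{-|s|}\},\qquad i\in\omega,$$
form an $\omega$-cover. Let $\mathcal W_m$ consist of all sets
$$\bigl(V(s_0,i_0)\cap\dots\cap V(s_m,i_m)\bigr)\setminus Z_m.$$
Every finite set misses some $Z_m$, so $\bigcup_m\mathcal W_m$ is a countable $\omega$-cover by cozero sets. Choose an equi-$\gamma$-sequence $(W_k)$ with $W_k\in\mathcal W_{m_k}$. A point of $Z_m$ belongs to almost all $W_k$. Hence $m_k\to\infty$, and we may assume that $(m_k)$ is strictly increasing.

For each $m$, take the least $k$ with $m\le m_k$ and choose $i(s_m)$ such that $W_k\subset V(s_m,i(s_m))$. Every point now has a neighborhood contained in $V(s,i(s))$ for all but finitely many $s$. So the branch defined by $b(n)=i(b\res n)$ is as required.
\end{proof}

\begin{lemma}\label{sufficiency}
Let $X$ have \ceg, let $K$ be compact and let $Z\subset C_p(X)\times K$ be closed. If $Z$ is separable or $C_p(X)$ has countable tightness, then $Z$ is Baire.
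\end{lemma}
\begin{proof}
Let $\pi:Z\to C_p(X)$ be the projection. If $G$ is open in $Z$ and $z\in\overline G$, then there is a countable $A\subset G$ with $\pi(z)\in\overline{\pi[A]}$. In the first case we intersect $G$ with a countable dense subset of $Z$, and in the second we apply countable tightness to $\pi[G]$.

Let $O_n$, $n\in\omega$, be dense open subsets of $Z$. Let $G_\emptyset\subset Z$ be open and let $z_\emptyset\in G_\emptyset$. We define points $z_s$ and open sets $G_s\ni z_s$ for $s\in\omega^{<\omega}$. Given $z_s$ and $G_s$, use the previous paragraph to choose points $z_{s\cat i}\in G_s\cap O_{|s|}$ with
$$\pi(z_s)\in\overline{\{\pi(z_{s\cat i}):i\in\omega\}}.$$
Then choose open sets $G_{s\cat i}\ni z_{s\cat i}$ whose closures lie in $G_s\cap O_{|s|}$.

Apply Lemma \ref{tree} to $g_{s\cat i}=\pi(z_{s\cat i})-\pi(z_s)$. Along the resulting branch $b$, the functions $\pi(z_{b\res n})$ converge locally uniformly, so their limit $f$ is continuous. The second coordinates of the points $z_{b\res n}$ have a cluster point $k\in K$. Then $(f,k)$ is a cluster point of the sequence $(z_{b\res n})$. Hence it belongs to $Z$ and to the closure of each $G_{b\res n}$, and so to $G_\emptyset\cap\bigcap_nO_n$.
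\end{proof}

For the converse we build a tree of functions that increase too fast along every branch to have a continuous upper bound. The difficulty is that the closure of such a tree may contain functions that do not come from any branch. To exclude them, we label each function with its position in the tree. The labels form a compact space. When the tree is countable, they can be stored in the constant functions.

\begin{lemma}\label{necessity}
Let $\mathcal U$ be an $\omega$-cover of $X$ that contains no equi-$\gamma$-sequence.
\begin{enumerate}[label=(\alph*)]
\item There is a compact $K$ such that $C_p(X)\times K$ is not hereditarily Baire.
\item If $\mathcal U$ is a countable family of cozero sets, then $C_p(X)$ has a closed separable subspace that is not Baire.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x_0\in X$ and let $E=\{f\in C_p(X):f(x_0)=0\}$. Choose a set $A\subset E$ with $0\in\overline A$ such that each $g\in A$ maps $X$ into $[0,1]$ and equals $1$ outside some $U_g\in\mathcal U$. The set of all such functions will do, because $\mathcal U$ is an $\omega$-cover. In case (b) we take $A$ countable. To do this, write each $U\in\mathcal U$ as $\{x:u(x)>0\}$ with $u\ge0$ continuous, and keep those functions $\max\{0,1-mu\}$, $m\in\omega$, that vanish at $x_0$. The set $A$ has the following property.
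\begin{itemize}
\item[$(*)$] There are no $g_n\in A$ and $f\in C_p(X)$ such that $ng_n\le f$ for all $n\in\omega$.
\end{itemize}
Indeed, otherwise the open set $\{x:f(x)<m\}$ would be contained in $U_{g_n}$ for all $n\ge m$, and $(U_{g_n})$ would be an equi-$\gamma$-sequence. In particular $0\notin A$, so every neighborhood of $0$ contains infinitely many members of $A$.

Let $T=A^{<\omega}$. Let $K$ be the set of chains in $T$ that contain the empty sequence and are closed under initial segments. Then $K$ is closed in $\pow(T)$, so it is compact. For $s\in T$ put
$$k_s=\{t\in T:t\subset s\}\in K\qquad\text{and}\qquad f_s=\sum_{n<|s|}n\cdot s(n)\in E.$$
Let $Z\subset E\times K$ be the closure in $C_p(X)\times K$ of the points $z_s=(f_s,k_s)$, $s\in T$.

For each $s\in T$, the set $\{(f,k):s\notin k\text{ or }f\ge f_s\}$ is closed and contains every $z_t$. So it contains $Z$. If $(f,k)\in Z$ and $k$ were infinite, then $k$ would consist of the initial segments of a sequence $(g_n)$ in $A$, and $f\ge ng_n$ would hold for all $n$. This contradicts $(*)$. Hence $Z$ is the union of the closed sets
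$$Z_n=\{(f,k)\in Z:|k|\le n\},\qquad n\in\omega.$$

We have $k_{s\cat g}=k_s\cup\{s\cat g\}$, so each neighborhood of $k_s$ contains $k_{s\cat g}$ for all but finitely many $g\in A$. Also $f_{s\cat g}=f_s+|s|g$. Therefore $z_s\in\overline{\{z_{s\cat g}:g\in A\}}$. By induction, $\{z_s:|s|\ge n\}$ is dense in $Z$ for every $n$. This set misses $Z_n$, so $Z_n$ is nowhere dense in $Z$. Thus $Z$ is not Baire, which proves (a).

In case (b) the tree $T$ is countable. So $Z$ is separable, and we may identify $K$ with a compact subset of $\R$. The map $(f,r)\mapsto f+r$ is a homeomorphism of $E\times\R$ onto $C_p(X)$, and it takes $Z$ to a closed set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separable}]
Use Lemma \ref{sufficiency} with $K$ a single point, and Lemma \ref{necessity}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{split} and \ref{sufficiency}, (a) implies (b) and (c). By Theorem \ref{separable} and Lemma \ref{split}, (b) implies (a). By Lemma \ref{necessity}(a), (c) implies (a).

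Now let $X=\{x_n:n\in\omega\}$ be countable. Suppose that $X$ has \eg, and let $(C_n)$ be a point-finite sequence of clopen sets. Let $g_t$ be the characteristic function of $C_{n(t)}$, where $n(t)=\sum_{j<|t|}(t(j)+1)$. The branch given by Lemma \ref{tree} determines a locally finite subsequence.

Conversely, assume the condition on clopen sets and let $\mathcal U$ be an $\omega$-cover. Since $X$ is zero-dimensional, there are $U_n\in\mathcal U$ and clopen sets $V_n$ with $\{x_0,\dots,x_n\}\subset V_n\subset U_n$. The sequence $(X\setminus V_n)$ is point-finite, so it has a locally finite subsequence. The corresponding subsequence of $(U_n)$ is an equi-$\gamma$-sequence.
\end{proof}

When $X$ has one non-isolated point, the condition on clopen sets amounts to saying that the dual ideal of the neighborhood filter is basic in the sense of Solecki and Todorcevic \cite{st}.

\begin{coro}
\begin{enumerate}[label=(\alph*)]
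\item If $C_p(X)$ is hereditarily Baire and has countable tightness, then it is Fr\'echet--Urysohn.
\item If $X_n$ is countable and $C_p(X_n)$ is hereditarily Baire for each $n\in\omega$, then $\prod_nC_p(X_n)$ is hereditarily Baire.
\end{enumerate}
\end{coro}
\begin{proof}
In (a), $X$ has the $\gamma$-property, which by \cite{gn} is equivalent to the conclusion. In (b), the product is $C_p(\bigoplus_nX_n)$, and the condition on clopen sets passes to the sum by taking a diagonal subsequence.
\end{proof}

\section{Countable dense homogeneity}

We obtain our homeomorphisms from the contraction principle.

\begin{lemma}\label{perturb}
For $n\in\omega$, let $g_n\in C_p(X)$, let $F_n\subset X$ be finite and non-empty, let $L_n>0$ and $0<w_n\le2^{-n}$, and let $\lambda_n:C_p(X)\to[0,1]$ satisfy $|\lambda_n(f)-\lambda_n(f')|\le L_n\|f-f'\|_{F_n}$. Suppose that $\sum_n|g_n|$ converges locally uniformly and that
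\begin{equation}\label{small}
w_nL_n\|g_m\|_{F_n}\le2^{-n-2}w_m\quad\text{for all }m,n.
\end{equation}
Then $H(f)=f+\sum_n\lambda_n(f)g_n$ defines an autohomeomorphism of $C_p(X)$. The same holds for finite sums.
\end{lemma}
\begin{proof}
Give $[0,1]^\omega$ the metric $\rho(c,c')=\sum_nw_n|c_n-c'_n|$. The map $S(c)=\sum_nc_ng_n$ from $[0,1]^\omega$ to $C_p(X)$ is continuous, and hence so is $H$. For $h\in C_p(X)$, let $\Phi_h(c)=(\lambda_n(h-S(c)))_{n}$. By \eqref{small},
$$\rho(\Phi_h(c),\Phi_h(c'))\le\sum_{m,n}w_nL_n\|g_m\|_{F_n}|c_m-c'_m|\le\tfrac12\rho(c,c').$$
So $\Phi_h$ has a unique fixed point $c(h)$. It depends continuously on $h$, because
$$\rho(c(h),c(h'))\le2\rho\bigl(\Phi_h(c(h)),\Phi_{h'}(c(h))\bigr).$$
Finally, $H(f)=h$ if and only if $f=h-S(c(h))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cdh}]
Enumerate two countable dense sets $D,E\subset C_p(X)$. We describe a back-and-forth construction. At stage $n$ we have the data of Lemma \ref{perturb} for the indices below $n$, the homeomorphism $H_n$ that they define, and a finite set $D_n\subset D$ with $H_n[D_n]\subset E$. We start with $D_0=\emptyset$.

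If $n$ is even, let $a$ be the first element of $D\setminus D_n$. If $n$ is odd, let $a=H_n^{-1}(e)$, where $e$ is the first element of $E\setminus H_n[D_n]$. In both cases $a\notin D_n$. Choose $F_n$, $L_n$ and $\lambda_n$ so that $\lambda_n$ vanishes on $D_n$ and equals $1$ on a neighborhood $N$ of $a$. Next choose $w_n\le 2^{-n}$ so small that \eqref{small} holds for this $n$ and all $m<n$. The remaining instances of \eqref{small} with indices at most $n$ hold as soon as $g_n$ lies in a certain neighborhood $W$ of $0$. We finish the stage in one of the following ways.
\begin{itemize}
\item For even $n$, take $g_n=e'-H_n(a)\in W$ with $e'\in E$, and let $D_{n+1}=D_n\cup\{a\}$.
\item For odd $n$, take $g_n=e-H_n(d)\in W$ with $d\in D\cap N$, and let $D_{n+1}=D_n\cup\{d\}$.
\end{itemize}

At each stage there are countably many ways to finish, and $0$ is in the closure of the corresponding functions $g_n$. Enumerate them, fixing the other choices at each node, and apply Lemma \ref{tree} to the resulting tree. We get a run of the construction in which $\sum_n|g_n|$ converges locally uniformly. The homeomorphism $H$ from Lemma \ref{perturb} agrees with $H_n$ on $D_n$ for all $n$, so $H[D]=E$.
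\end{proof}

\section{A non-Lindel\"of example}\label{forcing}

\begin{thm}\label{nonlindelof}
It is consistent with ZFC that there is a non-Lindel\"of space $X$ such that $C_p(X)$ is hereditarily Baire.
\end{thm}

We add a generic right-separated space with countable conditions. The forcing is modeled on the forcings with finite conditions of Baumgartner and Shelah \cite{bs} and Rabus \cite{rab}.

Assume CH. A condition $p$ consists of a countable set $A_p\subset\omega_2$ and sets $U_p(\alpha)$, $\alpha\in A_p$, with $\alpha\in U_p(\alpha)\subset A_p\cap(\alpha+1)$. Write $U_p[B]=\bigcup_{\alpha\in B}U_p(\alpha)$. Let $\infty$ be a new point. We put $q\le p$ if $A_p\subset A_q$ and there is a retraction $r:A_q\cup\{\infty\}\to A_p\cup\{\infty\}$ such that
$$x\in U_q(\alpha)\iff r(x)\in U_p(\alpha)\qquad\text{for all }x\in A_q\text{ and }\alpha\in A_p.$$
Then $r(x)$ is the least $\alpha\in A_p$ with $x\in U_q(\alpha)$, or $\infty$ if there is none. So $r$ is unique, and we denote it by $r^q_p$. The union of a decreasing $\omega$-sequence of conditions is a lower bound for it. Any new ordinal $\alpha$ can be added to a condition by letting $U(\alpha)=\{\alpha\}$.

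Call $p,p'$ \emph{twins} with root $\Delta=A_p\cap A_{p'}$ if $\Delta<A_p\setminus\Delta<A_{p'}\setminus\Delta$ and some order isomorphism $e:A_p\to A_{p'}$ carries $U_p$ to $U_{p'}$. We set $e(\infty)=\infty$.

\begin{lemma}\label{amalgam}
Let $p,p'$ be twins as above, and let $q\le p$ satisfy $A_q<A_{p'}\setminus\Delta$. Let $F\subset A_q\setminus U_q[\Delta]$ and $\eta\in A_{p'}\setminus\Delta$. Then there is $t\le q,p'$ such that $r^t_{p'}$ equals $\eta$ on $F$ and equals $e\circ r^q_p$ on $A_q\setminus F$.
\end{lemma}
\begin{proof}
Let $\pi:A_q\to A_{p'}\cup\{\infty\}$ be the prescribed function. If $x\in U_q[\Delta]$, then $\pi(x)=r^q_p(x)\in\Delta$. Otherwise $\pi(x)\notin\Delta$. So $\pi$ is the identity on $\Delta$, and for $\alpha\in\Delta$ we have $x\in U_q(\alpha)$ if and only if $\pi(x)\in U_{p'}(\alpha)$. Let $A_t=A_q\cup A_{p'}$, let $U_t(\alpha)=U_q(\alpha)$ for $\alpha\in A_q$, and let
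$$U_t(\beta)=U_{p'}(\beta)\cup\pi^{-1}[U_{p'}(\beta)]\qquad\text{for }\beta\in A_{p'}\setminus\Delta.$$
Sending $A_{p'}\setminus\Delta$ to $\infty$ shows that $t\le q$, and $\pi$ shows that $t\le p'$.
\end{proof}

By CH and the $\Delta$-system lemma, any $\omega_2$ distinct conditions include $\omega_2$ that are pairwise twins with one root. Twins are compatible by Lemma \ref{amalgam}. So the forcing is $\omega_2$-cc, preserves cardinals and adds no $\omega$-sequences.

Let $G$ be generic and let $L=\omega_2\cup\{\infty\}$. Let $U(\alpha)$ be the union of the sets $U_p(\alpha)$ with $p\in G$, and let $U[B]=\bigcup_{\alpha\in B}U(\alpha)$. For $p\in G$, the maps $r^q_p$ with $q\in G$ and $q\le p$ combine to a retraction $r_p:L\to A_p\cup\{\infty\}$. The fibers of these retractions form a base for a zero-dimensional Hausdorff topology on $L$. Countable subsets of $G$ have lower bounds in $G$, so $L$ is a $P$-space. The set $U[B]$ is clopen for each countable $B\subset\omega_2$.

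Every neighborhood of $\alpha\in\omega_2$ contains some $r_p^{-1}(\alpha)$ with $\alpha\in A_p$, and
$$U(\alpha)\setminus r_p^{-1}(\alpha)\subset U[A_p\cap\alpha].$$
By induction, each $U(\alpha)$ is Lindel\"of. Since $L\setminus r_p^{-1}(\infty)=U[A_p]$, the space $L$ is Lindel\"of too. Each $f\in C_p(L)$ is locally constant, so it follows that $f=f\circ r_p$ for all sufficiently strong $p\in G$.

\begin{lemma}\label{generic}
In $V[G]$, let $S\subset\omega_2$ be unbounded and let $f_\xi\in C_p(L)$ for $\xi\in S$. Then there are $\xi\in S$ and a countable $\Delta\subset\omega_2$ with the following property. For all disjoint finite sets $F_0\subset\omega_2$ and $F_1\subset\omega_2\setminus U[\Delta]$, some $f_\eta$ agrees with $f_\xi$ on $F_0$ and takes the constant value $f_\xi(\xi)$ on $F_1$.
\end{lemma}
\begin{proof}
Work in $V$, below any condition that forces the hypothesis. For $\omega_2$ many $\xi$ we can choose a condition $p_\xi$ with $\xi\in A_{p_\xi}$ and a function $\varphi_\xi:A_{p_\xi}\cup\{\infty\}\to\R$ such that $p_\xi$ forces $\xi\in\dot S$ and $\dot f_\xi=\varphi_\xi\circ r_{p_\xi}$. By CH we may assume that these conditions are twins with root $\Delta$ and that no index $\xi$ is in $\Delta$. We may also assume that the isomorphism from $p_\xi$ to $p_\eta$ carries $\xi$ to $\eta$ and $\varphi_\xi$ to $\varphi_\eta$.

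Fix one index $\xi$. We check that $p_\xi$ forces the conclusion for $\xi$ and $\Delta$. Let $F_0,F_1$ be disjoint finite sets and let $q\le p_\xi$ force $F_1\cap U[\Delta]=\emptyset$. We may assume that $F_0\cup F_1\subset A_q$. Choose $\eta$ with $A_q<A_{p_\eta}\setminus\Delta$ and apply Lemma \ref{amalgam} with $F=F_1$. The resulting extension of $q$ forces that $\dot f_\eta$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlindelof}]
Let $X=\omega_2\subset L$. The sets $U[B]$ with $B$ countable are bounded in $\omega_2$, so $X$ is dense in $L$ and is not Lindel\"of.

First we show that every $f\in C_p(X)$ extends continuously to $L$. For $\xi\in X$, let $f_\xi$ be the characteristic function of a clopen subset of $L$ that contains $\xi$, omits $\infty$, and on which $f$ is constant. Take $\Delta$ from Lemma \ref{generic}. For any $x,y\in X\setminus U[\Delta]$, some $f_\eta$ equals $1$ at both points, so $f(x)=f(y)$. Thus $f$ is constant on a punctured neighborhood of $\infty$.

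So we may regard $C_p(X)$ and $C_p(L)$ as one set with two topologies $\tau_X\subset\tau_L$. The topology $\tau_L$ is hereditarily Baire by Theorem \ref{main}, since $L$ is a Lindel\"of $P$-space. Let $Z$ be $\tau_X$-closed. To prove that $(Z,\tau_X)$ is Baire, it is enough to show that every dense open subset $W$ of $(Z,\tau_X)$ is also $\tau_L$-dense in $Z$.

Let $f\in Z$, let $F\subset X$ be finite and let $\varepsilon>0$. The set $S=\{\xi\in X:f(\xi)=f(\infty)\}$ is unbounded. For $\xi\in S$ choose $f_\xi\in W$ with $\|f_\xi-f\|_{F\cup\{\xi\}}<\varepsilon$. Take $\xi$ and $\Delta$ from Lemma \ref{generic}. Choose a finite $F'$ with $F\subset F'\subset X$ such that every member of $Z$ that agrees with $f_\xi$ on $F'$ belongs to $W$.

Define $g\in C_p(L)$ to be $f_\xi$ on the clopen set $U[\Delta\cup F']$ and to be the constant $f_\xi(\xi)$ elsewhere. By Lemma \ref{generic}, $g$ agrees with some $f_\eta$ on any given finite subset of $X$. Hence $g\in Z$, and so $g\in W$. Finally, $g(\infty)=f_\xi(\xi)$ and $f(\infty)=f(\xi)$, so $\|g-f\|_{F\cup\{\infty\}}<\varepsilon$.
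\end{proof}

\section{The Menger property at infinity}

The main step in Theorem \ref{menger} is the passage from real functions to clopen sets. A constant threshold does not produce a clopen set when the function attains it. We use a compact family of variable thresholds instead.

\begin{proof}[Proof of Theorem \ref{menger}]
By \cite[Proposition 6.2]{btz}, (a) implies that $X$ is countable. The finite case is trivial, so assume that the underlying set of $X$ is $\omega$. The Hilbert cube $\cube=[-\infty,\infty]^X$ is a compactification of $C_p(X)$.

(a)$\Rightarrow$(c). Given the families $\mathcal K_n$, define
$$\theta:\pow(\omega)\times\prod_n\mathcal K_n\to\cube,\qquad\theta(N,(C_n))=\sum_{n\in N}\chi_{C_n}.$$
By point-finiteness, $\theta$ is continuous and its values are integer-valued functions. Let $\mathcal M$ be the projection of $\theta^{-1}[\cube\setminus C_p(X)]$ to $\pow(\omega)$. It is a Menger subset of $[\omega]^\omega$, so there is an infinite $N\notin\mathcal M$.

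For any choice of $C_n\in\mathcal K_n$, the function $\sum_{n\in N}\chi_{C_n}$ is then locally constant. Given $x$, take a neighborhood of $x$ on which this function is constant, and which lies inside the finitely many $C_n$, $n\in N$, that contain $x$. This neighborhood meets no other $C_n$ with $n\in N$.

(c)$\Rightarrow$(b). We use Lemma \ref{criterion}. Let $K_n\subset\clop(X)$ be compact. We may assume that these sets are non-empty and increasing. The families
$$\mathcal K_n=\{A\triangle B:A,B\in K_n,\ A\cap n=B\cap n\}$$
satisfy the hypothesis of (c). Let $0<n_0<n_1<\cdots$ be elements of the resulting set $N$, and put
$$U_k=\{A\subset\omega:\exists B\in K_k\ (A\cap n_k=B\cap n_k)\}.$$
Suppose that $A\in\bigcap_kU_k$, with witnesses $B_k\in K_k$. Since $n_k\ge k+1$, we have $B_k\triangle B_{k+1}\in\mathcal K_{n_k}$. These sets therefore form a locally finite sequence. So every point has a neighborhood on which $A$ agrees with some $B_k$, and $A$ is clopen.

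(b)$\Rightarrow$(a). Let $\mathcal D\subset\cube$ be the set of discontinuous maps $X\to[-\infty,\infty]$. The remainder $\cube\setminus C_p(X)$ is the union of $\mathcal D$ and the $\sigma$-compact set of functions that take an infinite value. So it is enough to prove that $\mathcal D$ is Menger.

For $m\in\omega$, choose a clopen set $B_m\subset X$ with $\min B_m=m$. Fix rationals $a<b$ and let $\delta=(b-a)/4$. For $c\in2^\omega$, the function
$$t_c=a+\delta+\delta\sum_{m\in\omega}c(m)2^{-m}\chi_{B_m}$$
is continuous and takes values in $(a,b)$. Consider the compact set
$$P=\{(f,c)\in\cube\times2^\omega:\forall m\in\omega\ (|f(m)-t_c(m)|\ge\delta2^{-m-1})\}.$$
The number $t_c(m)$ depends only on $c(0),\dots,c(m)$, and changing $c(m)$ changes it by $\delta2^{-m}$. So for each $f\in\cube$ we can recursively choose $c$ with $(f,c)\in P$.

The map $\psi(f,c)=\{m:f(m)<t_c(m)\}$ is continuous from $P$ to $\pow(X)$. Hence the projection $\mathcal D_{a,b}$ of $\psi^{-1}[\pow(X)\setminus\clop(X)]$ to $\cube$ is Menger. If $(f,c)\in P$ and $f$ is continuous, then $\psi(f,c)$ is clopen, because $f$ and $t_c$ agree nowhere. Thus $\mathcal D_{a,b}\subset\mathcal D$.

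On the other hand, for $f\in\mathcal D$ there are rationals $a<b$ such that the closures of $\{m:f(m)\le a\}$ and $\{m:f(m)\ge b\}$ meet. For these $a,b$ and any $c$ with $(f,c)\in P$, the set $\psi(f,c)$ contains the first set and misses the second. So it is not clopen. Therefore $\mathcal D=\bigcup_{a<b}\mathcal D_{a,b}$, and $\mathcal D$ is Menger.
\end{proof}

\section{Crowded and maximal examples}\label{examples}

A crowded space is \emph{maximal} if every strictly finer topology has an isolated point. The three parts of the next theorem answer Questions 4.4, 4.5 and 4.3 of \cite{bhg}, respectively. Here $\diamondsuit(\mathfrak d)$ is the parametrized diamond of \cite{mhd}.

\begin{thm}\label{ex}
\begin{enumerate}[label=(\alph*)]
\item There is a crowded $X$ with $C_p(X)$ Menger at infinity if and only if there is a filter $\filt$ with $\filt^+$ Menger.
\item Under CH there is a countable regular maximal $X$ with $C_p(X)$ Menger at infinity. Any such space yields a Menger ultrafilter, so its existence is independent of ZFC.
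\item Under $\diamondsuit(\mathfrak d)$ there is a filter $\filt$ with $\filt^+$ Menger. In the Silver model there is such a filter, but there is no Menger ultrafilter.
\end{enumerate}
\end{thm}

For (b) and (c) we use $\sigma$-compact approximations, an idea that goes back to Canjar \cite{can} and Laflamme \cite{laf}; see also \cite{mrz}. The use of maximal crowded zero-dimensional topologies comes from van Douwen \cite{vd}.

\begin{lemma}\label{extend}
Let $\mathcal A,\mathcal C\subset\pow(\omega)$ be disjoint and $\sigma$-compact, with $\mathcal A$ closed under finite unions (respectively, Boolean operations). Let $K_n\subset\mathcal A$ be compact for $n\in\omega$. Then there are clopen sets $U_n\supset K_n$ such that the closure of $\mathcal A\cup\bigcap_nU_n$ under the same operations is $\sigma$-compact and misses $\mathcal C$.
\end{lemma}
\begin{proof}
Write $\mathcal A=\bigcup_nL_n$ and $\mathcal C=\bigcup_nM_n$ as increasing unions of compact sets. Enumerate the terms in the given operations. Let $T_n(Y)$ be the set of values of the first $n$ terms at arguments from $Y$. The set $T_n(L_n\cup K_n)$ is contained in $\mathcal A$, so it misses $M_n$. By compactness there is a clopen $U_n\supset K_n$ such that $T_n(L_n\cup U_n)$ misses $M_n$. Every set generated by $\mathcal A\cup\bigcap_nU_n$ belongs to $T_n(L_n\cup U_n)$ for almost all $n$, so it is not in $\mathcal C$. The generated family is $\sigma$-compact because terms are continuous.
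\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(a)]
Suppose that $C_p(X)$ is Menger at infinity and that $x\in X$ is not isolated. Partition $X\setminus\{x\}$ into non-empty sets $R_n\in\clop(X)$, $n\in\omega$. Write $R_A=\bigcup_{n\in A}R_n$, and let $\filt$ be the filter of those $A$ for which $\{x\}\cup R_A$ is a neighborhood of $x$. The map $A\mapsto R_A$ is continuous, and $R_A\notin\clop(X)$ exactly when $A\in\filt^+$. By Theorem \ref{menger}, $\filt^+$ is Menger.

Conversely, let $\filt^+$ be Menger. We use the well-known topology on $X=\omega^{<\omega}$ in which $O$ is open if $\{n:s\cat n\in O\}\in\filt$ for all $s\in O$. It is crowded and $T_1$. If $O$ is open and $s\in O$, then the set of $t\supset s$ such that all nodes from $s$ to $t$ lie in $O$ is clopen. So $X$ is zero-dimensional. A set $A\subset X$ fails to be clopen exactly when
$$\{n:\chi_A(s\cat n)\ne\chi_A(s)\}\in\filt^+$$
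for some $s$. Hence $\pow(X)\setminus\clop(X)$ is a countable union of preimages of $\filt^+$ under continuous maps $\pow(X)\to\pow(\omega)$. Theorem \ref{menger} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(b)]
Suppose that the space in the first paragraph of the last proof is maximal. If both $A$ and $\omega\setminus A$ were in $\filt^+$, then declaring $\{x\}\cup R_A$ open would give a strictly finer crowded topology. So $\filt=\filt^+$ is a Menger ultrafilter. In particular, no such space exists in a model without $P$-points.

Now assume CH. Call a Boolean subalgebra of $\pow(\omega)$ \emph{crowded} if it separates points and its non-empty members are infinite. Such an algebra is a base for a crowded zero-dimensional topology. We build an increasing chain $(\mathcal B_\alpha)_{\alpha<\omega_1}$ of $\sigma$-compact crowded algebras. We start with a countable one and take unions at limit steps. At successor steps we carry out the following $\omega_1$ tasks, one at a time.

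\emph{A sequence $(K_n)$ of compact subsets of $\pow(\omega)$ is given.} If $\mathcal B_\alpha\cup\bigcup_nK_n$ does not generate a crowded algebra, do nothing. Otherwise apply Lemma \ref{extend} to this algebra, with $\mathcal C$ the family of non-empty finite sets, and let $\mathcal B_{\alpha+1}$ be the result.

\emph{A set $A\subset\omega$ and a point $x\in\omega$ are given.} Work in the topology generated by $\mathcal B_\alpha$, and let $Y$ be the closure of $\operatorname{int}A$. Put $S=\{x\}\cup\operatorname{int}A$ if $x\in Y$, and $S=\{x\}\cup(\omega\setminus(Y\cup A))$ otherwise. Then $S$ is crowded. So the non-empty sets $B\cap S$, $B\in\mathcal B_\alpha$, form a $\sigma$-compact family of infinite sets. Hence there is a partition of $\omega$ into finite intervals $J_m$ such that each of these sets meets almost all $J_m$. Let
$$N=\{x\}\cup\bigcup_m(S\cap J_{2m}).$$
For $B\in\mathcal B_\alpha$, each of $B\cap N$ and $B\setminus N$ is empty or infinite. So the algebra $\mathcal B_{\alpha+1}$ generated by $\mathcal B_\alpha$ and $N$ is crowded.

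Let $X$ be $\omega$ with the topology generated by $\mathcal B=\bigcup_\alpha\mathcal B_\alpha$. The tasks of the first kind, applied to singletons, show that $\mathcal B$ is a maximal crowded algebra. Hence $\mathcal B=\clop(X)$. The same tasks ensure the hypothesis of Lemma \ref{criterion} for $\mathcal B$. By Theorem \ref{menger}, $C_p(X)$ is Menger at infinity.

By the tasks of the second kind, for all $A$ and $x$, either $\{x\}\cup A$ or $\{x\}\cup(\omega\setminus A)$ is a neighborhood of $x$. So if $x\in A\setminus\operatorname{int}A$, then declaring $A$ open isolates $x$. Thus $X$ is maximal.
\end{proof}

The principle $\diamondsuit(\mathfrak d)$ implies $\mathfrak d=\omega_1$. After the usual coding it says the following \cite{mhd}. If $M$ is Polish and $\Phi_\alpha:M^\alpha\to\omega^\omega$ is Borel for each $\alpha<\omega_1$, then there are $g_\alpha\in\omega^\omega$ such that, for every $z\in M^{\omega_1}$, we have $\Phi_\alpha(z\res\alpha)\le^*g_\alpha$ for stationarily many $\alpha$.

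\begin{proof}[Proof of Theorem \ref{ex}(c)]
We build increasing chains $(\mathcal I_\alpha)_{\alpha<\omega_1}$ and $(\mathcal C_\alpha)_{\alpha<\omega_1}$ of $\sigma$-compact subsets of $\pow(\omega)$. Each $\mathcal I_\alpha$ will be an ideal, and $\mathcal C_\alpha$ will be closed under supersets and disjoint from $\mathcal I_\alpha$. We write $\mathcal I_\alpha$ as an increasing union of compact families $L^\alpha_m$, $m\in\omega$, each closed under subsets. For limit $\alpha$ we fix in advance a cofinal sequence $(\alpha_i)$, and we always take $L^\alpha_m=\bigcup_{i\le m}L^{\alpha_i}_m$.

Given compact sets $K,L_0,L_1,\ldots\subset\pow(\omega)$, define finite binary sequences $\sigma_m$ as follows. Start with $\sigma_{-1}=\emptyset$. Let $\sigma_m$ be the first proper extension of $\sigma_{m-1}$, in a fixed enumeration, whose basic clopen set meets $K$ and misses $L_m$. Let $\varphi(K,(L_m))$ be the function $m\mapsto|\sigma_m|$, or the zero function if some $\sigma_m$ does not exist. The map $\varphi$ is Borel. For limit $\alpha$, the function $\varphi(K,(L^\alpha_m))$ thus depends in a Borel way on $K$ and on $(L^\beta_m)_{\beta<\alpha,\,m\in\omega}$. Apply $\diamondsuit(\mathfrak d)$ to these maps to obtain functions $g_\alpha$.

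Let $\mathcal I_0$ be the ideal of finite sets and let $\mathcal C_0=\{\omega\}$. At a limit $\alpha$, let $\mathcal I_\alpha=\bigcup_{\beta<\alpha}\mathcal I_\beta$ and
$$\mathcal C_\alpha=\bigcup_{\beta<\alpha}\mathcal C_\beta\cup\{A\subset\omega:A\cap g_\alpha(m)\notin L^\alpha_m\text{ for almost all }m\}.$$
This family is $\sigma$-compact, closed under supersets and disjoint from $\mathcal I_\alpha$.

At a successor step we are given compact sets $K_n\subset\mathcal I_\alpha$, $n\in\omega$. Apply Lemma \ref{extend} for finite unions to $\mathcal I_\alpha$ and $\mathcal C_\alpha$. Let $\mathcal I_{\alpha+1}$ be the ideal generated by $\mathcal I_\alpha\cup\bigcap_nU_n$, and let $\mathcal C_{\alpha+1}=\mathcal C_\alpha$. These are disjoint because $\mathcal C_\alpha$ is closed under supersets.

By a theorem of van Engelen \cite{ve}, the family of compact subsets of a coanalytic set has a cofinal subfamily of size at most $\mathfrak d$. We apply this to the Borel sets $(\mathcal I_\alpha)^\omega$. Since $\mathfrak d=\omega_1$, bookkeeping lets us arrange that every sequence of compact subsets of any one $\mathcal I_\alpha$ is contained, term by term, in a sequence treated at some successor step.

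Let $\mathcal I=\bigcup_\alpha\mathcal I_\alpha$. We claim that every compact $K'\subset\mathcal I$ is contained in some $\mathcal I_\alpha$. Suppose not. Remove from $K'$ all relatively open sets that are contained in some $\mathcal I_\alpha$, and call the remaining compact set $K$. By second countability, $K'\setminus K$ lies in a single $\mathcal I_\alpha$. So $K$ is non-empty and each $L^\alpha_m\cap K$ is nowhere dense in $K$. Choose a limit $\alpha$ with $\varphi(K,(L^\alpha_m))\le^*g_\alpha$. The corresponding sequences $\sigma_m$ all exist, and their union is the characteristic function of a set $A\in K$. We have $A\cap|\sigma_m|\notin L^\alpha_m$ for all $m$, so $A\in\mathcal C_\alpha$. This is impossible, because $\mathcal C_\alpha$ misses $\mathcal I$.

By the claim and the bookkeeping, $\mathcal I$ satisfies the hypothesis of Lemma \ref{criterion}. So its dual filter $\filt$ has $\filt^+$ Menger.

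Finally, the Silver model is obtained from a model of CH by a countable support iteration of Silver forcing of length $\omega_2$. It satisfies $\mathfrak d=\omega_1$, and hence $\diamondsuit(\mathfrak d)$ by \cite[Theorem 6.6]{mhd}. Chodounsk\'y and Guzm\'an \cite{cg} proved that it has no $P$-points. So it has no Menger ultrafilters.
\end{proof}

\section{Questions}

The space in Theorem \ref{nonlindelof} was obtained by forcing, and it is not realcompact. This leaves two ways in which Theorem \ref{main} might be sharpened.

\begin{ques}
Is there, in ZFC, a space $X$ without \eg\ such that $C_p(X)$ is hereditarily Baire?
\end{ques}

\begin{ques}
Suppose that $X$ is Lindel\"of and $C_p(X)$ is hereditarily Baire. Does $X$ have \eg?
\end{ques}

Theorem \ref{ex} gives the exact hypothesis needed for a crowded example, but not for a maximal one.

\begin{ques}
If there is a Menger ultrafilter, is there a countable regular maximal space $X$ with $C_p(X)$ Menger at infinity?
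\end{ques}

\end{document}
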